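\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title[Viscosity limits via Mehler's formula]{Viscosity Limits for Exponentially Decaying Potentials via Mehler's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xiong's theorem on the complex absorbing potential method: if $|V(x)|\leq Ce^{-2\gamma|x|}$, then the square roots of the eigenvalues of $-\Delta+V-i\epsilon x^2$ converge as $\epsilon\to0+$, with multiplicities, to the resonances of $-\Delta+V$ in the region $\Re\lambda>0$, $\Im\lambda>-\gamma$, $\arg\lambda>-\pi/8$. The proof rests on an elementary bound for Mehler's kernel and one change of contour in the time variable. It uses neither complex scaling nor semiclassical analysis.
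\end{abstract}

\maketitle

\section{Introduction}

In the complex absorbing potential method, which comes from computational chemistry -- see Seideman--Miller \cite{semi} and Riss--Meyer \cite{RiMe} -- scattering resonances are approximated by eigenvalues of a damped operator. Zworski \cite{Zw-vis} proved that the method converges for compactly supported potentials. Kameoka--Nakamura \cite{KN} treated potentials of Wigner--von Neumann type, and Xiong treated potentials which are dilation analytic near infinity \cite{Xi-dil} and exponentially decaying potentials \cite{Xi}. All these papers deform the operator into the complex domain, in position or in momentum. In this note we prove the theorem of \cite{Xi} by deforming only a contour in the time variable.

Let $P:=-\Delta+V$ on $L^2(\RR^n)$, $n\geq1$, where $V$ is measurable and, for some $C,\gamma>0$,
\begin{equation}\label{eq:V}
 |V(x)|\leq Ce^{-2\gamma|x|}.
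\end{equation}
The resonances of $P$ are the poles of the meromorphic continuation of $\sqrt V(P-\lambda^2)^{-1}\sqrt V$ from the upper half plane -- see Froese \cite{Fr}, Gannot \cite{Ga} and \S\ref{s:res}. The regularized operator
\[
 P_\epsilon:=H_\epsilon+V,\qquad H_\epsilon:=-\Delta-i\epsilon x^2,\qquad\epsilon>0,
\]
has discrete spectrum. We write its eigenvalues outside $e^{-i\pi/4}[0,\infty)$, repeated according to algebraic multiplicity, as $\lambda_j(\epsilon)^2$ with $-\pi/8<\arg\lambda_j(\epsilon)<7\pi/8$, and we put
\[
 \Lambda:=\{\lambda\in\CC:\ \Re\lambda>0,\ \Im\lambda>-\gamma,\ \arg\lambda>-\pi/8\}.
\]

\begin{thm}[Xiong \cite{Xi}]\label{thm:1}
Suppose that \eqref{eq:V} holds. Then, uniformly on every $\Omega\Subset\Lambda$, the points $\lambda_j(\epsilon)$ converge as $\epsilon\to0+$ to the resonances of $P$, with multiplicities.
\end{thm}

Every rectangle allowed in \cite[Theorem 1]{Xi} is such an $\Omega$. The precise meaning of the convergence is given by Theorem \ref{thm:2} in \S\ref{s:conv}.

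The difficulty is to bound $e^{-\gamma|x|}(H_\epsilon-\lambda^2)^{-1}e^{-\gamma|x|}$ uniformly in $\epsilon$ below the real axis, where the unweighted resolvent is exponentially large in $\epsilon^{-1/2}$ -- see \cite[\S3]{Zw-vis}. In \cite{Xi} this is done with a distortion in Fourier space, following Nakamura \cite{Na} and \cite{KN}, and with semiclassical elliptic theory. The passage to the limit then uses Gannot's bounds for the free resolvent and a complex scaling estimate from \cite{Zw-vis}.

We write the resolvent as a time integral of the propagator, which is given by Mehler's formula. We integrate along the real axis up to a time proportional to $|x|+|y|$, and then along a ray in the upper half plane. On that ray the kernel obeys the same bound as the free kernel, for every $\epsilon>0$ (Lemma \ref{lem:kernel}). This gives the weighted estimate, and Vitali's theorem turns the estimate into convergence.

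Mehler's formula was applied to unweighted resolvent estimates for the complex harmonic oscillator by Boulton \cite{Bo}, and the norm of the semigroup at complex times was computed by Viola \cite{Vi}. We have not found Lemma \ref{lem:kernel}, or this approach to viscosity limits, in the literature. The final counting argument (\S\S\ref{s:eig}--\ref{s:conv}) is not new: it follows \cite{Zw-vis} and \cite{Xi}, and we include its proof.

\medskip
\noindent
{\bf Notation.}
We write $\|\cdot\|$ for the norm in $L^2(\RR^n)$ and for the operator norm, $B(\lambda,\delta)$ for an open disc in $\CC$, and $\sqrt V$ for a fixed measurable square root of $V$. We put $H_0:=-\Delta$, $P_0:=P$, $R_\epsilon(\lambda):=(H_\epsilon-\lambda^2)^{-1}$ for $\epsilon\geq0$, and
\[
 w(x):=e^{-\gamma|x|},\qquad Q:=\{\lambda:0<\arg\lambda<\pi/2\}\subset\Lambda .
\]
Constants denoted by $C$ or $c$ never depend on $\epsilon$.

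\section{Resonances and their multiplicities}\label{s:res}

We use analytic Fredholm theory and the Gohberg--Sigal--Rouch\'e theorem in the following form -- see \cite{GS} and \cite[Appendix C]{DZ}.

\begin{prop}\label{prop:GS}
Let $A(\lambda)$, $\lambda\in\Lambda$, be a holomorphic family of bounded operators, invertible at some point, with $A(\lambda)-I$ compact. Then $A^{-1}$ is meromorphic, its poles are the points where $A$ is not invertible, and its principal parts have coefficients of finite rank. If $D\Subset\Lambda$ is a disc with no poles on $\partial D$, then
\[
 N(A,D):=\frac1{2\pi i}\tr\oint_{\partial D}A(\zeta)^{-1}A'(\zeta)\,d\zeta
\]
is a nonnegative integer, which vanishes exactly when $D$ contains no pole. If $\widetilde A$ is another such family and $\|A^{-1}(A-\widetilde A)\|<1$ on $\partial D$, then $N(\widetilde A,D)=N(A,D)$.
\end{prop}

For $\epsilon\geq0$ and $\lambda^2\notin\sigma(H_\epsilon)$ put
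\[
 A_\epsilon(\lambda):=I+\sqrt VR_\epsilon(\lambda)\sqrt V .
\]
We have $P_\epsilon-\lambda^2=(I+VR_\epsilon(\lambda))(H_\epsilon-\lambda^2)$. Applying the identity $(I+XY)^{-1}=I-X(I+YX)^{-1}Y$ with $X=\sqrt V$ and $Y=\sqrt VR_\epsilon(\lambda)$, we see that whenever $A_\epsilon(\lambda)$ is invertible, so is $P_\epsilon-\lambda^2$, and
\begin{equation}\label{eq:resolvent}
 (P_\epsilon-\lambda^2)^{-1}=R_\epsilon(\lambda)-R_\epsilon(\lambda)\sqrt VA_\epsilon(\lambda)^{-1}\sqrt VR_\epsilon(\lambda).
\end{equation}
In particular $\sqrt V(P-\lambda^2)^{-1}\sqrt V=I-A_0(\lambda)^{-1}$.

The family $A_0$ continues holomorphically from $Q$ to $\Lambda$ and satisfies the hypotheses of Proposition \ref{prop:GS}. This is well known, and it also follows from Lemma \ref{lem:conv} below. Thus the resonances in $\Lambda$ are the poles of $A_0^{-1}$. As in \cite{Xi}, the multiplicity of a resonance $\mu$ is
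\[
 m(\mu):=N(A_0,B(\mu,\delta)),\qquad 0<\delta\ll1 .
\]

\section{Weighted estimates for the Davies harmonic oscillator}\label{s:davies}

We recall the classical facts about $H_\epsilon$, $\epsilon>0$ -- see Davies \cite{Da}, H\"ormander \cite[\S4]{Ho} and Boulton \cite{Bo}, \cite[\S\S1, 3]{Bo2}. On the domain $\{u\in H^2:x^2u\in L^2\}$ it has compact resolvent, and its spectrum lies in $e^{-i\pi/4}(0,\infty)$. Hence $R_\epsilon(\lambda)$ is a holomorphic family of compact operators for $-\pi/8<\arg\lambda<7\pi/8$. The operator $-iH_\epsilon=i\Delta-\epsilon x^2$ generates a contraction semigroup, so that
\begin{equation}\label{eq:laplace}
 R_\epsilon(\lambda)=i\int_0^\infty e^{it\lambda^2}e^{-itH_\epsilon}\,dt,\qquad
 \|R_\epsilon(\lambda)\|\leq\frac1{\Im\lambda^2},\qquad\lambda\in Q .
\end{equation}
Write
\[
 h:=\sqrt{\epsilon/2},\qquad\omega:=h(1-i),\qquad z:=i\omega t=h(1+i)t,
\]
so that $H_\epsilon=-\Delta+\omega^2x^2$. Mehler's formula states that for $t>0$ the kernel of $e^{-itH_\epsilon}$ is
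\begin{equation}\label{eq:mehler}
 K_\epsilon(t,x,y)=\Big(\frac{\omega}{2\pi\sinh2z}\Big)^{n/2}
 \exp\Big(-\frac\omega4\big(|x-y|^2\coth z+|x+y|^2\tanh z\big)\Big).
\end{equation}
The right side extends holomorphically in $t$ to the half plane $\Re z>0$, that is, to $\Re t>\Im t$. The branch of the power will not matter.

\begin{lem}\label{lem:kernel}
Let $0<\theta<\pi/8$, $T>0$ and $\Sigma_T:=\{T'+se^{2i\theta}:T'\geq T,\ s\geq0\}$. Then for all $\epsilon>0$, $t\in\Sigma_T$ and $x,y\in\RR^n$,
\[
 |K_\epsilon(t,x,y)|\leq T^{-n/2}\exp\Big(\frac{\tan\theta}{8T}\,(|x|+|y|)^2\Big).
\]
\end{lem}

\begin{proof}
The right side decreases in $T$, so we may assume that $t=T+se^{2i\theta}$. Write $z=a+ib$. Then
\[
 a=h(\Re t-\Im t)\geq hT,\qquad b=h(\Re t+\Im t)>0 .
\]
Since $|\sinh2z|\geq\sinh2a\geq2hT$ and $|\omega|=\sqrt2\,h$, the first factor in \eqref{eq:mehler} has modulus at most $T^{-n/2}$. Since $|x\pm y|\leq|x|+|y|$, it remains to prove that
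\begin{equation}\label{eq:claim}
 \text{one of $\Re(\omega\coth z)$, $\Re(\omega\tanh z)$ is positive, and the other is at least $-\frac{\tan\theta}{2T}$.}
\end{equation}

Replacing $z$ by $z-i\pi/2$ interchanges $\coth z$ and $\tanh z$, and subtracts a positive multiple of
\[
 1+i=(1-\cot2\theta)+\frac{e^{2i\theta}}{\sin2\theta}
\]
from $t=T+se^{2i\theta}$. As $\theta<\pi/8$, we have $\cot2\theta>1$, so this increases $T$ and makes \eqref{eq:claim} stronger. It therefore suffices to prove \eqref{eq:claim} when $a>0$ and $0\leq b<\pi/2$, now allowing any $s\in\RR$.

Taking real parts, we find
\[
 \Re(\omega\tanh z)=h\,\frac{\sinh a\cosh a+\sin b\cos b}{\sinh^2a+\cos^2b},\qquad
 -\Re(\omega\coth z)=h\,\frac{\sin b\cos b-\sinh a\cosh a}{\sinh^2a+\sin^2b}.
\]
The first expression is positive. The second is nonpositive if $b\leq a$. Suppose that $b>a$, which means that $s>0$, and let $\kappa:=b^{-1}\sin b$. Since $\cos b\leq\kappa\leq1$, the numerator of the second fraction is at most $\kappa^2b-a\leq\kappa^2(b-a)$, and its denominator is at least $\kappa^2(a^2+b^2)$. Hence
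\[
 -\Re(\omega\coth z)\leq h\,\frac{b-a}{a^2+b^2}=\frac{\Im t}{|t|^2}
 =\frac{2s\sin\theta\cos\theta}{(T-s)^2+4Ts\cos^2\theta}\leq\frac{\tan\theta}{2T}.\qedhere
\]
\end{proof}

The next estimate is, for small $\epsilon$, the main lemma of \cite{Xi}.

\begin{lem}\label{lem:bound}
Every $\lambda_0\in\Lambda$ has a neighborhood $U$ such that
\[
 \|wR_\epsilon(\lambda)w\|\leq C,\qquad\lambda\in U,\quad\epsilon>0 .
\]
\end{lem}

\begin{proof}
For $\lambda_0\in Q$ this follows from \eqref{eq:laplace}, so suppose that $\Im\lambda_0\leq0$. Since $|\Im\lambda_0|<\gamma$, we can choose $\theta\in(|\arg\lambda_0|,\pi/8)$ and $L>\Re\lambda_0$ such that
\[
 |\Im\lambda_0|<\beta:=L\tan\theta<\gamma .
\]
The sector $S:=\{-\theta<\arg\lambda<\pi/2-\theta\}$ contains $\lambda_0$, and $\Im(e^{2i\theta}\lambda^2)>0$ in $S$. Thus in a small neighborhood $U\subset S\cap\Lambda$ of $\lambda_0$ we have
\begin{equation}\label{eq:U}
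 \Im\lambda^2\geq-2L\beta,\qquad\Im(e^{2i\theta}\lambda^2)\geq c>0 .
\end{equation}

Let $f,g\in L^2$ be unit vectors supported in $|x|\leq k$ and $|x|\leq l$, where $k,l\geq1$. Put
\[
 r:=k+l,\qquad T:=\frac r{4L},\qquad F(t):=\iint K_\epsilon(t,x,y)f(y)\overline{g(x)}\,dy\,dx .
\]
The function $F$ is holomorphic for $\Re t>\Im t$. For $t>0$ it equals $\langle e^{-itH_\epsilon}f,g\rangle$, and $\|f\|_{L^1}\|g\|_{L^1}\leq Cr^n$. By contractivity and Lemma \ref{lem:kernel},
\begin{equation}\label{eq:F}
 |F(t)|\leq1\quad\text{for }t>0,\qquad|F(t)|\leq Cr^ne^{\beta r/2}\quad\text{for }t\in\Sigma_T,
\end{equation}
where $C$ depends only on $n$ and $L$. We claim that for all $\lambda\in S$,
\begin{equation}\label{eq:contour}
 \langle R_\epsilon(\lambda)f,g\rangle=i\int_0^Te^{it\lambda^2}F(t)\,dt
 +i\int_{T+e^{2i\theta}[0,\infty)}e^{it\lambda^2}F(t)\,dt .
\end{equation}
If $\lambda\in S\cap Q$, then $e^{it\lambda^2}$ decays exponentially in $\Sigma_T$, where $F$ is bounded. So \eqref{eq:contour} follows from \eqref{eq:laplace} and Cauchy's theorem. Both sides are holomorphic in $S$, and the claim follows.

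Now let $\lambda\in U$. By \eqref{eq:U}, $|e^{it\lambda^2}|\leq e^{2L\beta T}=e^{\beta r/2}$ for $0\leq t\leq T$, and $|e^{it\lambda^2}|\leq e^{\beta r/2-cs}$ for $t=T+se^{2i\theta}$. Together with \eqref{eq:F} this gives
\[
 |\langle R_\epsilon(\lambda)f,g\rangle|\leq Cr^ne^{\beta r},
\]
with $C$ independent of $\epsilon,\lambda,k,l,f,g$. We decompose $\RR^n$ into the shells $k-1\leq|x|<k$, $k=1,2,\dots$, on which $w\leq e^{-\gamma(k-1)}$, and obtain
\[
 \|wR_\epsilon(\lambda)w\|\leq C\sum_{k,l\geq1}(k+l)^ne^{-(\gamma-\beta)(k+l)}<\infty .\qedhere
\]
\end{proof}

\noindent
{\bf Remark.} The choice of $T$ comes from the free case. For $\lambda=L-i\beta$ the function $e^{it\lambda^2+ir^2/4t}$ has a saddle point at $t=r/(2\lambda)=T+Te^{2i\theta}$, and the contour in \eqref{eq:contour} passes through it.

\medskip
To pass to the limit we use Vitali's theorem \cite[Theorem 2.1]{AN}: a locally uniformly bounded sequence of holomorphic functions from a connected open set to a Banach space, which converges in norm at each point of a nonempty open subset, converges uniformly on compact sets to a holomorphic function.

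\begin{lem}\label{lem:conv}
The family $wR_0(\lambda)w$ continues from $Q$ to a holomorphic family of compact operators on $\Lambda$, and $wR_\epsilon(\lambda)w\to wR_0(\lambda)w$ in norm as $\epsilon\to0+$, uniformly on compact subsets of $\Lambda$.
\end{lem}

\begin{proof}
Fix $\lambda\in Q$. The operator $x^2R_0(\lambda)w$ is bounded on $L^2$, because $f\mapsto\widehat{wf}$ is bounded from $L^2$ to $H^2$ and multiplication by $(\xi^2-\lambda^2)^{-1}$ is bounded on $H^2$. So $R_0(\lambda)w$ maps $L^2$ into the domain of $H_\epsilon$, and by the resolvent identity and \eqref{eq:laplace},
\[
 \|R_\epsilon(\lambda)w-R_0(\lambda)w\|=\epsilon\,\|R_\epsilon(\lambda)x^2R_0(\lambda)w\|
 \leq\frac{\epsilon\,\|x^2R_0(\lambda)w\|}{\Im\lambda^2}\longrightarrow0 .
\]
By Lemma \ref{lem:bound} and Vitali's theorem, $wR_\epsilon(\lambda)w$ converges uniformly on compact subsets of $\Lambda$ along every sequence $\epsilon\to0+$. The limit is a holomorphic continuation of $wR_0(\lambda)w$, so it does not depend on the sequence. It is compact as a norm limit of compact operators.
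\end{proof}

By \eqref{eq:V}, $\sqrt V/w$ is bounded. Lemma \ref{lem:conv} therefore gives the continuation of $A_0$ to $\Lambda$ and shows that
\begin{equation}\label{eq:Aconv}
 \|A_\epsilon(\lambda)-A_0(\lambda)\|\to0\quad\text{as $\epsilon\to0+$, uniformly on compact subsets of $\Lambda$.}
\end{equation}
For every $\epsilon\geq0$ the operator $A_\epsilon(\lambda)-I$ is compact, and its norm is less than $1$ when $\lambda\in Q$ and $\Im\lambda^2>\|V\|_{L^\infty}$. Hence Proposition \ref{prop:GS} applies to each $A_\epsilon$.

\section{Counting eigenvalues of the regularized operator}\label{s:eig}

Let $\epsilon>0$. By \eqref{eq:resolvent}, $P_\epsilon$ has compact resolvent, and no $\lambda_j(\epsilon)$ lies at a point of $\Lambda$ where $A_\epsilon$ is invertible. Multiplicities are compared by the usual trace computation, as in \cite{Xi}.

\begin{lem}\label{lem:count}
If $D\Subset\Lambda$ is a disc and $A_\epsilon$ is invertible on $\partial D$, then
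\[
 \#\{j:\lambda_j(\epsilon)\in D\}=N(A_\epsilon,D).
\]
\end{lem}

\begin{proof}
The map $\zeta\mapsto\zeta^2$ is injective on $\Lambda$, so the left side is the trace of the Riesz projection
\[
 \Pi:=\frac1{2\pi i}\oint_{\partial D}(\zeta^2-P_\epsilon)^{-1}\,2\zeta\,d\zeta .
\]
Let $G(\zeta)$ be the sum of the principal parts of $A_\epsilon(\zeta)^{-1}$ at its poles in $D$. It has finite rank, and both $A_\epsilon^{-1}-G$ and $R_\epsilon$ are holomorphic near $\overline D$. We insert \eqref{eq:resolvent}, drop the holomorphic terms, and use cyclicity of the trace together with $A_\epsilon'(\zeta)=2\zeta\sqrt VR_\epsilon(\zeta)^2\sqrt V$:
\[
 \begin{split}
 \tr\Pi&=\frac1{2\pi i}\oint_{\partial D}\tr\big(R_\epsilon(\zeta)\sqrt VG(\zeta)\sqrt VR_\epsilon(\zeta)\big)\,2\zeta\,d\zeta\\
 &=\frac1{2\pi i}\oint_{\partial D}\tr\big(G(\zeta)A_\epsilon'(\zeta)\big)\,d\zeta=N(A_\epsilon,D).\qedhere
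 \end{split}
\]
\end{proof}

\section{Convergence to resonances}\label{s:conv}

The following is the precise form of Theorem \ref{thm:1}. It contains \cite[Theorem 2]{Xi}, and it also records that the $\lambda_j(\epsilon)$ have no limit points in $\Lambda$ other than resonances.

\begin{thm}\label{thm:2}
Let $\Omega\Subset\Lambda$ and let $\mu_1,\dots,\mu_J$ be the distinct resonances in $\overline\Omega$. There is $\delta_0>0$ such that for each $0<\delta<\delta_0$ there is $\epsilon_\delta>0$ with the following property. For $0<\epsilon<\epsilon_\delta$,
\[
 \#\{j:\lambda_j(\epsilon)\in B(\mu_k,\delta)\}=m(\mu_k),\qquad k=1,\dots,J,
\]
and no $\lambda_j(\epsilon)$ lies in $\overline\Omega\setminus\bigcup_kB(\mu_k,\delta)$.
\end{thm}

\begin{proof}
Choose $\delta_0$ so that the discs $B(\mu_k,\delta_0)$ are disjoint, lie in $\Lambda$, and contain no resonances other than their centers. For $\delta<\delta_0$ put $D_k:=B(\mu_k,\delta)$ and
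\[
 E:=\Big(\overline\Omega\setminus\bigcup_kD_k\Big)\cup\bigcup_k\partial D_k .
\]
This is a compact subset of $\Lambda$ containing no resonances, so $A_0^{-1}$ is bounded on $E$. By \eqref{eq:Aconv} there is $\epsilon_\delta>0$ such that
\[
 \|A_0(\lambda)^{-1}(A_0(\lambda)-A_\epsilon(\lambda))\|<1,\qquad\lambda\in E,\quad0<\epsilon<\epsilon_\delta .
\]
For these $\epsilon$ the operator $A_\epsilon$ is invertible on $E$, so $E$ contains no $\lambda_j(\epsilon)$. Finally, Lemma \ref{lem:count} and Proposition \ref{prop:GS} give
\[
 \#\{j:\lambda_j(\epsilon)\in D_k\}=N(A_\epsilon,D_k)=N(A_0,D_k)=m(\mu_k).\qedhere
\]
\end{proof}

\end{document}
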